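\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newenvironment{proofc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Colouring bridgeless cubic graphs with $\Z_3\times\Z_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For an abelian group $A$, an $A$-colouring of a cubic graph is a proper edge-colouring by nonzero elements of $A$ in which the colours at each vertex sum to zero. M\'a\v{c}ajov\'a, Raspaud, and \v{S}koviera studied these colourings in 2005. Their work and that of Kr\'al' et al.\ determines whether all bridgeless cubic graphs are $A$-colourable, except when $A$ is one of $\Z_4\times\Z_2$, $\Z_3\times\Z_3$, $\Z_{10}$, $\Z_{11}$. The answer is conjectured to be positive for these four groups. We prove the conjecture for $\Z_3\times\Z_3$. Equivalently, every bridgeless cubic graph can be edge-coloured by the M\"obius--Kantor configuration. The proof treats the colouring as a flow in a signed graph, and builds this flow in two steps from a decomposition into a forest and a connected Eulerian graph.
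\end{abstract}

\section{Introduction}

All graphs here are finite, and loops and parallel edges are permitted. Our subject is a kind of edge-colouring that can be read as a flow in a signed graph; the terminology for such flows is collected in Section \ref{sect:signed}.

Let $A$ be an abelian group. An \emph{$A$-colouring} of a cubic graph $G$ is a function $\phi:E(G)\to A\setminus\{0\}$ such that the three edges at each vertex receive distinct values with sum zero. When $A=\Z_2\times\Z_2$ this is a 3-edge-colouring, which a bridgeless cubic graph need not have. On the other hand, Jaeger's 8-Flow Theorem \cite{Jaeger} gives every bridgeless cubic graph a $\Z_2^3$-colouring. It is natural to ask which other groups colour all bridgeless cubic graphs.

M\'a\v{c}ajov\'a, Raspaud, and \v{S}koviera \cite{MRS} and Kr\'al', M\'a\v{c}ajov\'a, Pangr\'ac, Raspaud, Sereni, and \v{S}koviera \cite{KMPRSS} showed that every abelian group of order at least 12 does so, and that no cyclic group of order less than 10 does. This leaves four \emph{exceptional} groups, for which they proposed the following.

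\begin{conjecture}[\cite{MRS,KMPRSS}]\label{conj:abelian}
Every bridgeless cubic graph has an $A$-colouring for each $A\in\{\Z_4\times\Z_2,\ \Z_3\times\Z_3,\ \Z_{10},\ \Z_{11}\}$.
\end{conjecture}

To our knowledge, Conjecture \ref{conj:abelian} has not previously been proved for any of the four groups. We settle it for $\Z_3\times\Z_3$. The other three groups are not resolved here.

\begin{theorem}\label{main}
Every bridgeless cubic graph has a $\Z_3\times\Z_3$-colouring.
\end{theorem}

The conclusion of Theorem \ref{main} was known to follow from several open conjectures on perfect matchings. The Berge--Fulkerson Conjecture implies the conjecture of Fan and Raspaud \cite{FR} that every bridgeless cubic graph has three perfect matchings with no common edge. This in turn implies the conjecture of M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS} that there are two perfect matchings whose intersection contains no odd edge-cut. A graph with two such matchings can be coloured by all four exceptional groups (see \cite{KMPRSS}). The Petersen Colouring Conjecture, which would imply all of these statements, has recently been disproved (see \cite{GJMMMU}). Unconditional results on Conjecture \ref{conj:abelian} have concerned restricted classes of graphs, such as the snarks treated by Sedlar and \v{S}krekovski \cite{SS}.

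Theorem \ref{main} also has a geometric reading. Three distinct elements of $\Z_3\times\Z_3$ have sum zero iff they form a line of the affine plane $AG(2,3)$. Holroyd and \v{S}koviera \cite{HS} proved that the edges of a bridgeless cubic graph can be coloured by the points of any nontrivial Steiner triple system, and in particular of $AG(2,3)$, so that the colours at each vertex form a line. Our theorem says that one point of this plane can always be left unused. The remaining eight points and eight lines form the M\"obius--Kantor configuration.

\begin{corollary}
The edges of every bridgeless cubic graph can be coloured by the points of the M\"obius--Kantor configuration so that the three colours at each vertex form a line.
\end{corollary}

Among groups of odd order, Theorem \ref{main} is best possible: as we recall in Section \ref{sect:signed}, no other abelian group of odd order at most 9 colours the Petersen graph. The smallest odd order previously known to suffice was 13.

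We take our strategy from the work of Brewer Castano, McDonald, and Nurse \cite{BMN} on group connectivity in signed graphs, which builds on Seymour \cite{Seymour} and on Jaeger, Linial, Payan, and Tarsi \cite{JLPT}. They split the edges of a cubic signed graph into a spanning tree and a complementary set. For a group $A$ with a nontrivial proper subgroup $N$, they first find a flow in $A/N$ and then correct it inside $N$, joining negative cycles by paths of the tree when needed. We do the same with $A=\Z_3\times\Z_3$ and $|N|=3$, after contracting a 2-factor. Paths of a tree join the negative cycles of the 2-factor and give the flow in $A/N$, and the correction is sent through the edges that remain. The choice of 2-factor, and the use of two disjoint spanning trees, are standard; they go back to Jaeger \cite{Jaeger}, and related arguments appear in \cite{KMPRSS}. The additional difficulty is that colours at a vertex must be distinct. We show that this amounts to one condition for each cycle of the 2-factor, and we meet all of these conditions at once using an Euler tour of the kind found by Kotzig \cite{Kotzig}.

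Section \ref{sect:signed} contains the definitions and the lemma on Euler tours. In Section \ref{sect:reductions} we reduce to 3-edge-connected graphs, and in Section \ref{sect:decompositions} we find the decomposition. Section \ref{sect:proof} proves Theorem \ref{main}, with one subsection for each of the two steps.

\section{Signed graphs and abelian colourings}\label{sect:signed}

We regard each edge of a graph as a pair of \emph{half-edges}, one at each end, so that a loop contributes two to the degree of its vertex. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$.

Following Bouchet \cite{Bouchet}, a \emph{bidirected graph} is a graph together with a value $\tau(h)\in\{1,-1\}$ for each half-edge $h$. An edge is \emph{negative} if its two half-edges have the same value, and \emph{positive} otherwise; thus $\tau$ is an orientation of a signed graph. For an abelian group $A$ and a function $f:E(G)\to A$, the \emph{boundary} of $f$ at a vertex $v$ is
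$$\partial f(v)=\sum_h \tau(h)f(e_h),$$
where $h$ runs over the half-edges at $v$ and $e_h$ is the edge containing $h$. If $\partial f$ is identically zero then $f$ is an \emph{$A$-flow}.

Suppose that $G$ is cubic and $\tau(h)=1$ for every $h$. Then all edges are negative, and the \emph{negative cycles} (those with an odd number of negative edges) are the odd cycles. An $A$-colouring of $G$ is exactly a nowhere-zero $A$-flow of this signed graph whose values at each vertex are distinct. Our proof will also use a second bidirected graph, which has the following property. We call a bidirected graph \emph{Eulerian} if, at each vertex, exactly half of the half-edges have value $1$. The tour constructed in the next proof is due to Kotzig \cite{Kotzig}.

\begin{lemma}\label{lem:tour}
Let $Q$ be a connected Eulerian bidirected graph, and let $U\subseteq V(Q)$ have even size. Then there is a function $g:E(Q)\to\{1,-1\}$ such that, over the integers, $\partial g(v)=\pm2$ for all $v\in U$ and $\partial g(v)=0$ for all $v\notin U$.
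\end{lemma}

\begin{proof}
If $U=\emptyset$ we take $g=1$. So we may assume that $|U|\geq 2$, and hence that every vertex is incident with an edge.

At each vertex, pair every half-edge of value $1$ with a half-edge of value $-1$. Following these pairs partitions $E(Q)$ into closed trails. Choose the pairs so that the number of trails is minimum, and suppose for a contradiction that there is more than one. Since $Q$ is connected, some vertex has pairs $\{h_1,h_1'\}$ and $\{h_2,h_2'\}$ in different trails, where $\tau(h_1)=\tau(h_2)=1$. Replacing them by $\{h_1,h_2'\}$ and $\{h_2,h_1'\}$ merges the two trails, a contradiction. Thus $Q$ has an Euler tour $W$ that enters and leaves through half-edges of opposite values each time it visits a vertex.

For each $v\in U$, mark one visit of $W$ to $v$. The marked visits cut $W$ into $|U|$ segments. As $|U|$ is even, we can let $g$ be $1$ and $-1$ on these segments alternately. At an unmarked visit the two edges have the same $g$-value, so the visit contributes $0$ to the boundary. At a marked visit they have opposite $g$-values, so it contributes $\pm2$.
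\end{proof}

We finish this section with the known fact that shows Theorem \ref{main} to be sharp (see \cite{MRS,KMPRSS}).

\begin{observation}
If $A$ is an abelian group of odd order at most $9$ other than $\Z_3\times\Z_3$, then the Petersen graph has no $A$-colouring.
\end{observation}

\begin{proof}
Such a group is cyclic. If $|A|\leq5$, then no three distinct nonzero elements have sum zero. In $\Z_7$ the only such triples are $\{1,2,4\}$ and $\{3,5,6\}$. These are disjoint, so a $\Z_7$-colouring of a connected graph uses only three colours. In $\Z_9$, the members of such a triple are either distinct modulo $3$ or equal modulo $3$. The second case would give a coset $\{a,a+3,a+6\}$ with $3a=0$, and this coset contains $0$. Hence a $\Z_9$-colouring reduces modulo $3$ to a 3-edge-colouring. The Petersen graph is connected and has no 3-edge-colouring.
\end{proof}

\section{Reductions}\label{sect:reductions}

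Only one property of a smallest counterexample is needed.

\begin{lemma}\label{lem:reduction}
Let $G$ be a counterexample to Theorem \ref{main} with $|V(G)|$ minimum. Then $G$ is simple and 3-edge-connected.
\end{lemma}

\begin{proof}
Clearly $G$ is connected. Suppose for a contradiction that $\delta(X)=\{u_1u_2,v_1v_2\}$ is a 2-edge-cut, with $u_1,v_1\in X$. If $u_1=v_1$, then the third edge at this vertex would be a bridge. So $u_1\neq v_1$, and likewise $u_2\neq v_2$. Form $G_1$ from $G[X]$ by adding a new edge $e_1=u_1v_1$, and form $G_2$ from $G-X$ by adding a new edge $e_2=u_2v_2$. Every edge of $G$ lies in a cycle, and a cycle that meets $\delta(X)$ yields a cycle of $G_i$ through $e_i$ for $i=1,2$. It follows that $G_1$ and $G_2$ are bridgeless cubic graphs.

By minimality, each $G_i$ has a $\Z_3\times\Z_3$-colouring $\phi_i$. The automorphisms of $\Z_3\times\Z_3$ act transitively on its nonzero elements, so we may assume that $\phi_1(e_1)=\phi_2(e_2)$. Give this colour to both edges of $\delta(X)$, and keep the colours of all other edges. The result is a $\Z_3\times\Z_3$-colouring of $G$, a contradiction. Therefore $G$ is 3-edge-connected.

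A 3-edge-connected cubic graph is either simple or consists of three parallel edges. The latter graph can be coloured with $(1,0)$, $(1,1)$, $(1,2)$.
\end{proof}

\section{Decompositions}\label{sect:decompositions}

Let $G$ be a cubic graph with a perfect matching $M$, and let $F=G-M$ be the complementary 2-factor. We write $G/F$ for the graph obtained by contracting each cycle of $F$ to a vertex. Its edge-set is $M$, where an edge with both ends on the same cycle becomes a loop. We use the same name for a cycle $D$ of $F$ and for the corresponding vertex of $G/F$. The half-edges of $G/F$ at $D$ correspond to the vertices of the cycle $D$, so the degree of $D$ is $|V(D)|$. For $J\subseteq M$, let $\deg_J(D)$ be the number of these half-edges that belong to edges of $J$.

Our decomposition follows from two classical results.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:Edmonds}
Let $G$ be a loopless graph, and let $x:E(G)\to\mathbb{R}$ be nonnegative. Suppose that $\sum_{e\in\delta(X)}x(e)\geq1$ for every $X\subseteq V(G)$ of odd size, with equality when $|X|=1$. Then $x$ is a convex combination of incidence vectors of perfect matchings of $G$.
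\end{theorem}

\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tutte}]\label{thm:trees}
Every 4-edge-connected graph has two edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}\label{thm:decomposition}
Let $G$ be a 3-edge-connected cubic graph. Then there are a perfect matching $M$, with complementary 2-factor $F$, and a set $J\subseteq M$ such that
\begin{enumerate}[(a)]
\item\label{prop:forest} $J$ is the edge-set of a forest in $G/F$;
\item\label{prop:parity} $\deg_J(D)\equiv|V(D)|\pmod 2$ for every cycle $D$ of $F$; and
\item\label{prop:connected} $(G/F)-J$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Edmonds}, the constant function $1/3$ is a convex combination of incidence vectors of perfect matchings. Let $M$ be one that has a positive coefficient. Consider a set $X$ with $|\delta(X)|=3$. Since $G$ is cubic, $|X|$ is odd, so every perfect matching has at least one edge in $\delta(X)$. The average number of such edges in our convex combination is exactly one, and hence $|M\cap\delta(X)|=1$.

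Each edge-cut of $G/F$ is an edge-cut of $G$ contained in $M$, and we have just shown that it cannot have size three. Thus $G/F$ is 4-edge-connected or has only one vertex. In either case it has edge-disjoint spanning trees $T_1,T_2$, by Theorem \ref{thm:trees}.

Since $|V(G)|$ is even, $F$ has an even number of odd cycles. Pair up the corresponding vertices of $G/F$, join each pair by a path in $T_1$, and let $J$ be the symmetric difference of the edge-sets of these paths. Then \ref{prop:forest} and \ref{prop:parity} hold by construction, and \ref{prop:connected} holds because $(G/F)-J$ contains $T_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect:proof}

Suppose that Theorem \ref{main} is false, and let $G$ be a counterexample with $|V(G)|$ minimum. By Lemma \ref{lem:reduction}, $G$ is simple and 3-edge-connected, so we may choose $M,F,J$ as in Theorem \ref{thm:decomposition}. We will construct a colouring $\phi=(\alpha,\beta)$ of $G$. The first coordinate $\alpha$ is the flow in the quotient by $N=\{0\}\times\Z_3$, and the second coordinate $\beta$ is the correction inside $N$. We write the elements of $\Z_3$ as $0,1,-1$.

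Fix a direction of traversal for each cycle of $F$. For $v\in V(G)$, let $v^-$ and $v^+$ be the edges of $F$ that enter and leave $v$, respectively, and let $m_v$ be the edge of $M$ at $v$. We say that $v$ is a \emph{joint} if $m_v\in J$, and that $v$ is \emph{plain} otherwise. A cycle $D$ of $F$ has $\deg_J(D)$ joints, and so by \ref{prop:parity} it has an even number of plain vertices.

Choose a root in each component of the forest with vertex-set $V(G/F)$ and edge-set $J$, and list the cycles of $F$ so that each comes after its parent. We call this the \emph{forest order}. A cycle that is not a root is joined to an earlier cycle by exactly one edge of $J$, and a root is joined to an earlier cycle by no edge of $J$.

\subsection{The flow in the quotient.}

\begin{lemma}\label{lem:alpha}
There is a function $\alpha:E(G)\to\Z_3$ such that
\begin{enumerate}[(i)]
\item\label{alpha:plain} $\alpha(v^+)=-\alpha(v^-)\neq0$ and $\alpha(m_v)=0$ for every plain vertex $v$; and
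\item\label{alpha:joint} $\alpha(v^+)=\alpha(v^-)=\alpha(m_v)\neq0$ for every joint $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the edges of each cycle of $F$ with $\pm1$ so that the label changes at every plain vertex and at no joint. This is possible because each cycle has an even number of plain vertices. The property is preserved if we negate all labels on one cycle.

Now go through the cycles in the forest order. Suppose that $D$ is joined to its parent by the edge $uv\in J$, where $v\in V(D)$. Negate the labels on $D$ if necessary, so that $v^-$ and $v^+$ have the same label as $u^-$ and $u^+$, and give this label to $uv$ as well. Every edge of $J$ is treated exactly once in this process. Finally, give the label $0$ to all edges of $M\setminus J$.
\end{proof}

Fix such a function $\alpha$. Its values at each vertex sum to zero. They are already distinct at the plain vertices, so $\beta$ has two tasks: it must be nonzero on $M\setminus J$, and it must separate the three edges at each joint.

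Let $Q=(G/F)-J$. The half-edges of $Q$ correspond to the plain vertices of $G$, and we make $Q$ into a bidirected graph by giving the half-edge of a plain vertex $v$ the value
$$\tau(v)=\alpha(v^-),$$
regarded as the integer $1$ or $-1$. As we go around a cycle of $F$, the value of $\alpha$ changes exactly at the plain vertices, so the values $\tau(v)$ alternate. Hence $Q$ is Eulerian. It is connected by \ref{prop:connected}.

\subsection{The correction in the subgroup.}

We begin by deciding how much the correction will change as we pass each vertex of $F$.

\begin{lemma}\label{lem:turns}
There are functions $g:M\setminus J\to\Z_3\setminus\{0\}$ and $t:V(G)\to\Z_3\setminus\{0\}$ such that
\begin{enumerate}[(i)]
\item\label{turn:plain} $t(v)=\alpha(v^-)\,g(m_v)$ for every plain vertex $v$; and
\item\label{turn:sum} $\sum_{v\in V(D)}t(v)=0$ for every cycle $D$ of $F$.
\end{enumerate}
\end{lemma}

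\begin{proof}
Let $L$ be the set of cycles $D$ of $F$ with $\deg_J(D)=1$. If $|L|$ is even, let $U=L$. If $|L|$ is odd, then since the forest $J$ has an even number of vertices of odd degree, there is a cycle $D^*$ with $\deg_J(D^*)\geq3$; in this case let $U=L\cup\{D^*\}$. Apply Lemma \ref{lem:tour} to $Q$ and $U$, and reduce the resulting function $g$ modulo $3$.

Define $t$ on the plain vertices by \ref{turn:plain}. For each cycle $D$ of $F$, the sum of $t$ over the plain vertices of $D$ is $\partial g(D)$, computed in $Q$ and taken modulo $3$. It remains to give the joints of $D$ nonzero values with sum $-\partial g(D)$.

If $D$ has no joint, then $D\notin U$, so $\partial g(D)=0$ and there is nothing to do. If $D$ has exactly one joint, then $D\in U$, so $\partial g(D)=\pm2\neq0$ in $\Z_3$, and we give the joint the value $-\partial g(D)$. Suppose finally that $D$ has at least two joints. Give all but two of them the value $1$. The last two can then be chosen as required, because every element of $\Z_3$ is a sum of two nonzero elements.
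\end{proof}

We can now complete the proof of our main result, which we state again.

\setcounter{theorem}{1}
\begin{theorem}
Every bridgeless cubic graph has a $\Z_3\times\Z_3$-colouring.
\end{theorem}

\begin{proof}
We continue with the minimum counterexample $G$, and take $\alpha$, $g$, $t$ from Lemmas \ref{lem:alpha} and \ref{lem:turns}.

\begin{claim}\label{clm:gamma}
There is a function $\gamma:E(F)\cup J\to\Z_3$ such that $\gamma(v^+)=\gamma(v^-)+t(v)$ for every vertex $v$, and $\gamma(m_v)=\gamma(v^-)-t(v)$ for every joint $v$.
\end{claim}

\begin{proofc}
By Lemma \ref{lem:turns}\ref{turn:sum}, we can define $\gamma$ on each cycle of $F$ so that the first equation holds at all of its vertices. This remains true if we add a constant to $\gamma$ on one cycle. Go through the cycles in the forest order. When $D$ is joined to its parent by the edge $uv\in J$, where $v\in V(D)$, add a constant to $\gamma$ on $D$ so that
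$$\gamma(v^-)-t(v)=\gamma(u^-)-t(u),$$
and let $\gamma(uv)$ be this common value. Neither $D$ nor its parent is changed afterwards, so the second equation holds at both ends of every edge of $J$.
\end{proofc}

Define $\phi:E(G)\to\Z_3\times\Z_3$ by $\phi(e)=(\alpha(e),\beta(e))$, where
$$\beta(e)=\begin{cases}\alpha(e)\gamma(e)&\text{if }e\in E(F)\cup J,\\ g(e)&\text{if }e\in M\setminus J.\end{cases}$$
No edge has colour zero, since $\alpha$ is nonzero on $E(F)\cup J$ and $g$ is nonzero on $M\setminus J$. It remains to examine the three colours at a vertex $v$. Write $a=\alpha(v^-)$ and $x=\gamma(v^-)$, and note that $a^2=1$.

Suppose first that $v$ is plain. Then $a\,t(v)=g(m_v)$ by Lemma \ref{lem:turns}\ref{turn:plain}. By Lemma \ref{lem:alpha}\ref{alpha:plain} and Claim \ref{clm:gamma}, the colours of $v^-,v^+,m_v$ are
$$(a,\ ax),\qquad(-a,\ -ax-g(m_v)),\qquad(0,\ g(m_v)).$$
Their sum is zero, and their first coordinates are distinct.

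Now suppose that $v$ is a joint. By Lemma \ref{lem:alpha}\ref{alpha:joint} and Claim \ref{clm:gamma}, the colours of $v^-,v^+,m_v$ are
$$(a,\ ax),\qquad(a,\ ax+a\,t(v)),\qquad(a,\ ax-a\,t(v)).$$
Their sum is $(3a,3ax)=(0,0)$, and their second coordinates are distinct because $a\,t(v)\neq0$.

Thus $\phi$ is a $\Z_3\times\Z_3$-colouring of $G$. This contradiction proves the theorem.
\end{proof}

\end{document}
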